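\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zodd}{\Z_{odd}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asymmetric breathers on the necklace graph]{Asymmetric breathers with prescribed minimal period on the necklace graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Klein-Gordon equation
$$
\partial_t^2u-\partial_x^2u+\alpha u=\pm|u|^{p-1}u
$$
on the periodic necklace graph with Kirchhoff conditions. Maier, Reichel and Schneider found breathers, of unknown minimal period, which agree on the two semicircles of every ring, and asked whether there are others. For all $p>1$, all $\alpha\in\R$, both signs and every large odd $\kappa$ we construct infinitely many symmetric and infinitely many asymmetric breathers of minimal period $4\pi/\kappa$. They decay exponentially and do not vanish identically on any link. The symmetry can be broken on finitely many rings only. These rings can be prescribed within any bounded part of the graph and, for $p\geq 8$, on the whole graph. The proof glues dual ground states and uses Smith theory in place of nondegeneracy.
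\end{abstract}

\maketitle

\section{Introduction and results}

Let $\Gamma$ be the necklace graph: an infinite chain of rings, each made of two semicircles of length $\pi$, joined by links of length $\pi$. This paper is about breathers, that is, real, time-periodic and spatially decaying solutions, of
\begin{equation}\label{kg}
\partial_t^2u-\partial_x^2u+\alpha u=\pm f(u),\qquad f(u):=|u|^{p-1}u,
\end{equation}
on $\Gamma$ with Kirchhoff conditions. Here $p>1$, $\alpha\in\R$ and the sign are fixed.

\medskip

Breathers in periodic media on the line were constructed by spatial dynamics in \cite{BCLS} and by variational methods in \cite{HR}. On $\Gamma$, Maier \cite{Maier} obtained small breathers of the cubic equation for $\alpha$ slightly above $k^2/4$ with $k$ odd. Maier, Reichel and Schneider \cite[Theorem~1.1]{MRS} then proved that for all $p>1$ and $\alpha\geq0$ there are infinitely many $2\pi$-antiperiodic breathers in $H^2$. Henninger, Ohrem and Reichel \cite{HOR} have since extended that method to perturbed periodic media on the line.

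The breathers of \cite{Maier,MRS} take equal values on the two semicircles of each ring, and \cite{MRS} leaves open whether breathers without this symmetry exist. Moreover, the multiplicity in \cite{MRS} comes from letting the period tend to zero, and the minimal periods are not determined. We address both points.

\medskip

Write $u=u^s+u^a$, where $u^s$ is even and $u^a$ is odd under the exchange of all upper and lower semicircles. The rings are numbered by $\Z$, and we put
$$
S(u):=\{n\in\Z: u^a\not\equiv0\text{ on the $n$-th ring}\}.
$$

\begin{definition}
Let $\T=\R/T\Z$. A \emph{$T$-breather} is a real function $u\in H^2(\Gamma\times\T)\setminus\{0\}$ with $u(x,t+\frac T2)=-u(x,t)$ which satisfies \eqref{kg} almost everywhere and the vertex conditions \eqref{vertex} in the trace sense. It is \emph{symmetric} if $u^a=0$, \emph{antisymmetric} if $u^s=0$, and \emph{mixed} otherwise. Two breathers are \emph{geometrically distinct} if they are not related by isometries of $\Gamma$, time shifts and time reversal.
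\end{definition}

An antisymmetric breather vanishes on all links and solves a Dirichlet problem on each semicircle. Such breathers are therefore free vibrations of a string, as studied in \cite{Rab,BCN}; for standing waves the analogous states appear in \cite{PS}. They answer the question of \cite{MRS} in a literal sense, but the rings do not interact. The substantial case is that of mixed breathers. Our main result is the following.

\begin{thm}\label{main}
Let $p>1$ and $\alpha\in\R$. There is $\kappa_0$ such that the following holds for every odd $\kappa\geq\kappa_0$ and $T=4\pi/\kappa$.
\begin{itemize}
\item[(a)] There are infinitely many geometrically distinct symmetric $T$-breathers of minimal period $T$.
\item[(b)] For all finite sets $S\subset W\subset\Z$ there are infinitely many geometrically distinct mixed $T$-breathers $u$ of minimal period $T$ with $S(u)\cap W=S$.
\item[(c)] For every $T$-breather $u$ the set $S(u)$ is finite and $|u(x,t)|\leq Ce^{-|x|/10}$. Unless $u$ is antisymmetric, it does not vanish identically on any link.
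\end{itemize}
\end{thm}

Since $\kappa$ is odd, $T$-breathers are $2\pi$-antiperiodic. Thus (a), for a single $\kappa$, already contains \cite[Theorem~1.1]{MRS}. By (b) and (c), the set $S(u)$ is always finite but obeys no local restriction. For $p\geq8$ we show that finiteness is the only restriction.

\begin{thm}\label{exact}
Let $p\geq8$, $\alpha\in\R$ and $T=4\pi/\kappa$ with $\kappa$ odd and sufficiently large. A set $S\subset\Z$ equals $S(u)$ for some mixed $T$-breather $u$ if and only if it is finite and nonempty. Each such set is realized by infinitely many geometrically distinct mixed $T$-breathers of minimal period $T$.
\end{thm}

\begin{rem}
The assumption $p\geq8$ serves only to verify condition \eqref{pin} below, which prevents the symmetric ground states from sliding along $\Gamma$. The conclusion of Theorem~\ref{exact} holds for every $p>1$ for which \eqref{pin} holds, for instance if there are only finitely many geometrically distinct symmetric ground states. For $1<p<8$ we have not proved it unconditionally. Small values of $\kappa$ are not treated.
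\end{rem}

Mixed breathers cannot be singled out by a symmetry constraint, because every symmetry of $u$ is also a symmetry of $u^s$. Instead we glue string vibrations on the rings in $S$ to a distant symmetric breather. We use the dual action, as in \cite{BCN} and, for breathers, in \cite{MS}. Variational gluing goes back to \cite{Sere,CZR}, and gluing through critical groups is developed in \cite{ASZ}. The difficulty here is that a string vibration is a ground state only among antisymmetric functions, and we know nothing about its second variation in symmetric directions. However, the functional is even in $u^s$. If the string vibrations are not already limits of mixed breathers, Smith theory shows that they have nontrivial local cohomology in the full space, and so they survive the gluing. The minimal period is found by comparing ground state levels, a classical device (see \cite{AM}, and \cite{BB} for strings), which we apply through a high-frequency limit.

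\medskip

Section~\ref{sec:graph} fixes notation, and Section~\ref{sec:green} computes the resolvent at half-integer frequencies. Section~\ref{sec:dual} introduces the dual functional and its ground states. The gluing is done in Section~\ref{sec:exist}. Section~\ref{sec:reg} treats regularity and Theorem~\ref{main}(c). The Appendix verifies \eqref{pin} for $p\geq8$.

\section{The necklace graph and its symmetries}\label{sec:graph}

As in \cite{MRS}, the link $\Gamma_{n,0}$ is identified with $[2\pi n,2\pi n+\pi]$ and each semicircle $\Gamma_{n,\pm}$ with $[2\pi n+\pi,2\pi n+2\pi]$. The $n$-th ring is $O_n=\Gamma_{n,+}\cup\Gamma_{n,-}$. We use the same letter for a point and its coordinate. If $u_0,u_+,u_-$ denote the restrictions of $u$ to the three edges at a vertex, the conditions there are
\begin{equation}\label{vertex}
u_0=u_+=u_-,\qquad \partial_xu_0=\partial_xu_++\partial_xu_-.
\end{equation}

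\subsection*{Function spaces}
Sobolev spaces are defined edge by edge, with square summable norms. The Kirchhoff Laplacian $\Delta$ is self-adjoint on the space $\mathcal D(\Delta)$ of functions in $H^2(\Gamma)$ satisfying \eqref{vertex}. All tori carry normalized measure. We regard symmetric functions as functions on $\R$ with the measure $w\,dx$, where $w=1$ on links and $w=2$ on rings.

\subsection*{Symmetries}
The isometries of $\Gamma$ include the translations by $2\pi\Z$, the exchange of the semicircles in any set of rings, and the reflection $x\mapsto\pi-x$, which maps $O_n$ to $O_{-1-n}$. We set
$$
\rho(x):=|x-\tfrac\pi2|,\qquad v^*(x,t):=v(\pi-x,-t).
$$

\section{Resolvent of the Kirchhoff Laplacian}\label{sec:green}

Let $\nu\in\frac12+\Z$. Then $\sin\nu x$ vanishes at the left end of each link and $\cos\nu x$ at the right end. Hence
$$
\psi_-:=2^n\sin\nu x\ \text{ on }\Gamma_{n,0}\cup O_n,\qquad
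\psi_+:=2^{-n}\cos\nu x\ \text{ on }O_{n-1}\cup\Gamma_{n,0}
$$
are symmetric solutions of $-\psi''=\nu^2\psi$ and \eqref{vertex}. The function $\psi_\pm$ decays at $\pm\infty$, and $w(\psi_-'\psi_+-\psi_-\psi_+')=\nu$. So the Green function of $-\Delta-\nu^2$ on symmetric functions is
\begin{equation}\label{gs}
G^s_\nu(x,y)=G^s_\nu(y,x)=\gamma(x,y)\,\frac{\sin\nu x\,\cos\nu y}{\nu},\qquad x\leq y.
\end{equation}
Here $\gamma(x,y)=\gamma(y,x)=2^{-j}$, where $j$ is the number of rings whose interior meets $[x,y]$. On antisymmetric functions we get the Dirichlet problem on each ring. With coordinates measured from the left end of the ring, its Green function is
\begin{equation}\label{ga}
G^a_\nu(x,y)=G^a_\nu(y,x)=\frac{\sin\nu x\,\cos\nu y}{\nu},\qquad 0\leq x\leq y\leq\pi.
\end{equation}
The kernel $G^0_\nu$ of $(-\Delta-\nu^2)^{-1}$ thus equals $G^s_\nu+\frac12G^a_\nu$ for points on the same semicircle, $G^s_\nu-\frac12G^a_\nu$ for points on opposite semicircles of one ring, and $G_\nu^s$ otherwise. We fix the exponents
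$$
\mu:=0.1<\mu_1:=0.11<\mu_0:=\frac{\log2}{2\pi}.
$$

\begin{lem}\label{green}
For $\nu\in\frac12+\Z$ with $|\nu|$ large, $-\Delta-\nu^2+\alpha$ is invertible. The inverse has a real symmetric kernel $G_\nu$, and with $C$ independent of $\nu$,
$$
|\nu||G_\nu|+|\partial_xG_\nu|+\nu^2|G_\nu-G_\nu^0|\leq Ce^{-\mu_1|x-y|}.
$$
\end{lem}

\begin{proof}
By \eqref{gs} and \eqref{ga}, $|\nu||G^0_\nu|+|\partial_xG^0_\nu|\leq Ce^{-\mu_0|x-y|}$. Also
$$
\int_\Gamma e^{-\mu_0|x-z|}e^{-\mu_1|z-y|}\,dz\leq Ce^{-\mu_1|x-y|}.
$$
Hence the $j$-th term of the Neumann series $\sum_{j\geq0}(-\alpha)^j(-\Delta-\nu^2)^{-j-1}$ has a kernel bounded by $(C/|\nu|)^{j+1}e^{-\mu_1|x-y|}$. The $x$-derivative of this kernel is bounded by $|\nu|$ times the same quantity. Summation gives the claim.
\end{proof}

\section{The dual variational framework for breathers}\label{sec:dual}

From now on $\omega=2\pi/T=\kappa/2$ with $\kappa$ odd and large. Let $q=p+1$, and let $r=q/p\in(1,2)$ be the conjugate exponent. Let $X=X_\omega$ be the space of real $\frac T2$-antiperiodic functions in $L^r(\Gamma\times\T)$, with norm $\|\cdot\|$. For $v\in X$ with temporal Fourier coefficients $v_k$ define
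$$
(Kv)(x,t):=\pm\sum_{k\in\Zodd}e^{ik\omega t}\int_\Gamma G_{k\omega}(x,y)v_k(y)\,dy,
$$
with the sign of \eqref{kg}. Let $K^0$ be the same operator with $G^0_{k\omega}$ in place of $G_{k\omega}$.

\begin{lem}\label{K}
With $C$ independent of $\omega$,
\begin{equation}\label{basic}
|Kv(x,t)|+\omega|(K-K^0)v(x,t)|\leq\frac C\omega\int_\Gamma e^{-\mu_1|x-y|}\|v(y,\cdot)\|_{L^r(\T)}\,dy.
\end{equation}
The operator $K:X\to L^r\cap L^\infty$ is bounded and symmetric, and it maps bounded sets to equicontinuous sets. For each $R$ the map $v\mapsto K(1_{\{\rho<R\}}v)$ is compact from $X$ to $L^q$.
\end{lem}

\begin{proof}
The H\"older and Hausdorff-Young inequalities give
\begin{equation}\label{hy}
\sum_{|k|\geq n}\frac{|g_k|}{|k|}\leq Cn^{-1/q}\|g\|_{L^r(\T)},\qquad n\geq1.
\end{equation}
With Lemma~\ref{green} this proves \eqref{basic}, and boundedness follows from Young's inequality. By \eqref{hy} the series for $Kv$ converges uniformly in $(x,t)$ and in $v$ from a bounded set. Each partial sum is uniformly Lipschitz, which gives equicontinuity. Compactness follows from the Arzel\`a-Ascoli theorem and \eqref{basic}. Symmetry follows from $G_{\nu}(x,y)=G_{-\nu}(y,x)$.
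\end{proof}

On $X$ we consider
$$
Q(v):=\int_{\Gamma\times\T}v\,Kv,\qquad \Phi(v):=\frac1r\|v\|^r-\frac12Q(v),\qquad \nn(v):=\|v\|^r-Q(v).
$$
The functional $\Phi$ is $C^1$, with $\Phi'(v)[y]=\int(f^{-1}(v)-Kv)y$. As $f$ is strictly increasing,
\begin{equation}\label{descent}
\Phi'(v)[f(Kv)-v]<0\quad\text{unless}\quad v=f(Kv).
\end{equation}
The next lemma is proved in Section~\ref{sec:reg}, using only Lemmas~\ref{green} and~\ref{K}.

\begin{lem}\label{reg}
The map $u\mapsto f(u)$ is a bijection, with inverse $K$, from the $T$-breathers onto the nonzero solutions $v\in X$ of $v=f(Kv)$. Every $T$-breather $u$ has the following properties.
\begin{itemize}
\item[(i)] $|u|\leq Ce^{-\mu\rho}$, and $C$ is uniform if $f(u)$ ranges over a compact subset of $X$.
\item[(ii)] $S(u)$ is finite.
\item[(iii)] If $u^s=0$ on $I\times\T$ for some open interval $I\neq\emptyset$, then $u^s\equiv0$.
\end{itemize}
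\end{lem}

Since $f$ is odd and injective, $u$ and $v=f(u)$ have the same periods, $S(u)=S(v)$, and $u^s=0$ if and only if $v^s=0$. A function $v\in X$ has minimal period $T$ if and only if the integers $k$ with $v_k\neq0$ have greatest common divisor $1$. This is an open condition in $X$.

\subsection*{Ground states}
For $n\in\Z$ and finite $S\subset\Z$ we use the closed subspaces
\begin{align*}
Y_s&:=\{v\in X:v^a=0\}, & Y_n&:=\{v\in X:v^s=0,\ S(v)\subset\{n\}\},\\
Y_*&:=\{v\in Y_s:v^*=v\}, & X_S&:=\{v\in X:S(v)\subset S\}.
\end{align*}
They are invariant under $K$ and $f\circ K$, since these maps are odd and commute with the isometries of $\Gamma$ and $\T$. For $Y\in\{Y_s,Y_*,Y_n\}$ let
$$
M(Y)=M_\omega(Y):=\sup\{Q(v):v\in Y,\ \|v\|=1\}.
$$
We shall see that $M(Y)>0$. The set of \emph{ground states} is
$$
\cG(Y):=\{v\in Y: Q(v)=M(Y)\|v\|^2,\ \|v\|^{2-r}=1/M(Y)\}.
$$
For $v\in\cG(Y)$ the derivative $\Phi'(v)$ vanishes on $Y$, so $v=f(Kv)$ by \eqref{descent}. On $\cG(Y)$ the functional $\Phi$ has a constant value $c(Y)$. If $v\in Y$ and $\nn(v)=0$, then $\Phi(v)=(\frac1r-\frac12)\|v\|^r$ and $\|v\|^r\leq M(Y)\|v\|^2$. Therefore, for $v\in Y\setminus\{0\}$ with $\nn(v)=0$,
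\begin{equation}\label{nehari}
\Phi(v)\geq c(Y),\quad\text{with equality if and only if }v\in\cG(Y).
\end{equation}

\begin{lem}\label{limit}
As $\omega\to\infty$ in $\frac12+\N$, the numbers $\omega M_\omega(Y_s)$ and $\omega M_\omega(Y_n)$ converge to finite positive limits.
\end{lem}

\begin{proof}
Let $E$ be the space of real functions $g(a,\theta)$ in $L^r((\R/2\pi\Z)^2)$ which are $\pi$-antiperiodic in $\theta$. Denote their Fourier coefficients in $\theta$ by $g_k(a)$. By \eqref{hy},
$$
b(g,\tilde g):=\pm\sum_{k\in\Zodd}\frac1k\int\overline{g_k(a)}\sin ka\,da\int\tilde g_k(a)\cos ka\,da
$$
is a bounded real bilinear form on $E$. For $V\in L^r(\R,w\,dx;E)$ put
$$
\bar Q(V):=2\iint_{x<y}\gamma(x,y)\,b(V(x),V(y))\,w(x)w(y)\,dx\,dy,
$$
and let $\bar M:=\sup_{\|V\|=1}\bar Q(V)$. This is finite by Young's inequality. The functions $g=\sin a\cos\theta$ and $\tilde g=\pm\cos a\cos\theta$ satisfy $b(g,g)=b(\tilde g,\tilde g)=0<b(g,\tilde g)$. Placing $g$ on the left half of an edge and $\tilde g$ on the right half shows $\bar M>0$.

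Call $I_j=(2\pi j/\omega,2\pi(j+1)/\omega)$ good if it contains no vertex. To $v\in Y_s$ we associate
$$
V(x)(a,\theta):=v\Bigl(\frac{2\pi j+a}\omega,\frac\theta\omega\Bigr)\quad\text{for }x\in I_j\text{ good},\ 0<a<2\pi,
$$
and $V:=0$ elsewhere. On each good interval $v$ and $V$ have the same norm. By \eqref{gs}, a pair of different good intervals contributes equally to $\omega\int vK^0v$ and to $\bar Q(V)$. For every remaining pair $(x,y)$, either $|x-y|\leq2\pi/\omega$, or one of the points lies within $2\pi/\omega$ of a vertex. By \eqref{hy}, these pairs contribute to either form at most their part of the integral
$$
C\iint e^{-\mu_0|x-y|}\phi(x)\phi(y)\,dx\,dy,
$$
where $\phi(x)$ is $\|v(x,\cdot)\|_{L^r(\T)}$ or $\|V(x)\|_E$. The part near the diagonal is $O(\omega^{-2/q})\|\phi\|_r^2$ by Young's inequality. The part near the vertices is $O(\omega^{-1/q})\|\phi\|_r^2$ by H\"older's inequality, because $e^{-\mu_0|\cdot|}*\phi$ has $L^q$-norm at most $C\|\phi\|_r$ and varies by a bounded factor on each edge. Together with \eqref{basic} we get
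\begin{equation}\label{compare}
|\omega Q(v)-\bar Q(V)|\leq C\omega^{-1/q}\|v\|^2.
\end{equation}
Hence $\limsup\omega M_\omega(Y_s)\leq\bar M$. Conversely, every $V$ which is constant on each good interval and zero elsewhere comes from some $v\in Y_s$ of the same norm. As $\omega\to\infty$, such functions approximate any given element of $L^r(\R,w\,dx;E)$. So $\omega M_\omega(Y_s)\to\bar M$. By \eqref{ga} the same proof applies to $Y_n$, with $(0,\pi)$ in place of $\R$, $w=2$ and $\gamma=\frac12$.
\end{proof}

\begin{lem}\label{ground}
For large $\kappa$ the sets $\cG(Y_s)$, $\cG(Y_*)$ and $\cG(Y_n)$ are nonempty. The last two are compact, and every sequence in $\cG(Y_s)$ has a subsequence which converges after translations. All elements of $\cG(Y_s)$ and $\cG(Y_n)$ have minimal period $T$.
\end{lem}

\begin{proof}
\emph{Step 1: Splitting.} Let $v_i\in Y$ with $\|v_i\|=1$ and $Q(v_i)\to M:=M(Y)>0$. Along a subsequence, $v_i\rightharpoonup v$ and $\|1_{\{\rho<R\}}v_i\|^r\to\vartheta_R$ for all $R\in\N$. Let $\vartheta=\lim\vartheta_R$. Choose $R_i\to\infty$ so slowly that $v_i':=1_{\{\rho<R_i\}}v_i$ satisfies $\|v_i'\|^r\to\vartheta$. Then $v_i'\rightharpoonup v$ and $\|1_{\{\rho\geq R\}}v_i'\|^r\to\vartheta-\vartheta_R$. So $Kv_i'\to Kv$ in $L^q$ by Lemma~\ref{K}. Since $v_i-v_i'\in Y$ tends weakly to $0$,
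$$
M=Q(v)+\lim Q(v_i-v_i')\leq M\vartheta^{2/r}+M(1-\vartheta)^{2/r}.
$$
If $\vartheta>0$, this forces $\vartheta=1$, $Q(v)=M$ and $\|v\|=1$. Then $v_i\to v$ by uniform convexity.

\smallskip\noindent
\emph{Step 2: The spaces $Y_n$ and $Y_s$.} In $Y_n$ clearly $\vartheta=1$. In $Y_s$ we have $Q(v_i)\leq\|Kv_i\|_q\leq C\|Kv_i\|_\infty^{1-r/q}$. After translations, the supremum of $|Kv_i|$ over $\{\rho\leq\pi\}\times\T$ therefore stays away from $0$. By \eqref{basic}, $\vartheta>0$.

\smallskip\noindent
\emph{Step 3: The space $Y_*$.} We claim that
\begin{equation}\label{strict}
M(Y_*)>2^{1-2/r}M(Y_s).
\end{equation}
Let $v\in Y_s$ be a maximizer with $\|v\|=1$. It is continuous, and by Lemma~\ref{reg}(iii) the set of $x$ with $v(x,\cdot)\not\equiv0$ is open and dense. So this set contains a pair $x,\pi-x$, and after a time shift $vv^*\not\equiv0$. Both $v+v^*$ and $(v-v^*)(\cdot,\cdot+\frac T4)$ belong to $Y_*$. Hence
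$$
4M(Y_s)=Q(v+v^*)+Q(v-v^*)\leq M(Y_*)\bigl(\|v+v^*\|^2+\|v-v^*\|^2\bigr).
$$
The reverse Minkowski inequality with exponent $r/2<1$ bounds the bracket by
$$
2\Bigl(\int(v^2+(v^*)^2)^{r/2}\Bigr)^{2/r}<2\Bigl(\int|v|^r+|v^*|^r\Bigr)^{2/r}=2^{1+2/r}.
$$
This proves \eqref{strict}. Now suppose $\vartheta=0$ for a maximizing sequence in $Y_*$. Cut $v_i$ at $x=\frac\pi2$. Each half lies in $Y_s$ and has norm $2^{-1/r}$, and the cross term in $Q$ tends to $0$ by \eqref{basic}. This contradicts \eqref{strict}.

\smallskip\noindent
\emph{Step 4: Minimal period.} Let $Y=Y_s$ or $Y_n$. A ground state of smaller minimal period lies in $X_{\ell\omega}$ for some odd $\ell\geq3$. On this subspace the norm and $Q$ are the same for the frequencies $\omega$ and $\ell\omega$. Thus $\ell\omega M_{\ell\omega}(Y)\geq3\omega M_\omega(Y)$, which Lemma~\ref{limit} excludes for large $\omega$.
\end{proof}

For Theorem~\ref{exact} we need a compact family of ground states that does not rely on the reflection:
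\begin{equation}\label{pin}
\cG(Y_s)\text{ has a nonempty, compact, relatively open subset }\cP.\tag{Pin}
\end{equation}

\begin{lem}\label{pinning}
If $p\geq8$, then \eqref{pin} holds for all large odd $\kappa$.
\end{lem}

We defer the proof to the Appendix.

\section{Existence part of Theorem~\ref{main} and Theorem~\ref{exact}}\label{sec:exist}

Fix a large odd $\kappa$ and a finite set $S\neq\emptyset$. Let $\cG_S:=\sum_{n\in S}\cG(Y_n)\subset X_S$. We treat three configurations at once. Each consists of an index set $J$, a closed subspace $Z$ of $X^J$ and a compact set $\cK\subset Z$.
\begin{itemize}
\item[(I)] $J=\{-1,0,1\}$ and $Z=\{(v_1^*,v_0,v_1):v_0\in Y_*,\ v_1\in X_S\}$. The set $\cK$ is given by $v_0\in\cG(Y_*)$, $v_1\in\cG_S$.
\item[(II)] $J=\{0,1\}$, $Z=Y_s\times X_S$ and $\cK=\cP\times\cG_S$.
\item[(III)] $J=\{0,1\}$, $Z=Y_s\times Y_s$ and $\cK=\cP\times\cP$.
\end{itemize}
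In (II) and (III) we assume \eqref{pin}. In this section subscripts denote components, and $X^J$ carries the $L^r$-norm of a disjoint union of copies of $\Gamma\times\T$.

For $N\in\N$ and $j\in J$ let $\Omega_j$ be the part of $\Gamma$ on which $\frac\pi2+2\pi Nj$ is the nearest of the centers $\frac\pi2+2\pi Ni$, $i\in J$. Define the pasting map and its adjoint by
$$
\Pi_Nv:=\sum_{j\in J}1_{\Omega_j}\,v_j(\cdot-2\pi Nj,\cdot),\qquad
(\Pi_N'u)_j:=(1_{\Omega_j}u)(\cdot+2\pi Nj,\cdot).
$$
Put $K_N:=\Pi_N'K\Pi_N$, and let $K_\infty$ act as $K$ on each component. For $N\leq\infty$ let
$$
\Phi_N(v):=\frac1r\|v\|^r-\frac12\int v\,K_Nv,\qquad \xi_N(v):=f(K_Nv)-v.
$$
Take $N_0$ so large that the rings with indices in $N+S$ lie in $\Omega_1$ for all finite $N\geq N_0$. Then $\xi_N$ maps $Z$ into $Z$ for $N_0\leq N\leq\infty$. It is Lipschitz on bounded sets, because $f:L^q\to L^r$ is. As in \eqref{descent}, $\Phi_N'[\xi_N]<0$ wherever $\xi_N\neq0$. For finite $N$, since $\Pi_N\Pi_N'$ is the identity,
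\begin{equation}\label{paste}
\xi_N(v)=0\quad\Longrightarrow\quad \Pi_Nv=f(K\Pi_Nv)\ \text{ and }\ v=\Pi_N'\Pi_Nv.
\end{equation}

Define an involution $\iota$ of $Z$ as follows. In (I) and (II) it replaces $v_j$ by $v_j^a-v_j^s$ for $j\neq0$. In (III) it is the identity. It is a linear isometry, preserves $\Phi_\infty$ and fixes $\cK$ pointwise.

\begin{thm}\label{glue}
In each configuration at least one of the following holds.
\begin{itemize}
\item[(A)] Arbitrarily close to $\cK$ there are $v\in Z$ with $\xi_\infty(v)=0$ and $\iota v\neq v$.
\item[(B)] For every $\delta>0$ and all sufficiently large $N\in\N$ there is $v\in Z$ with $\xi_N(v)=0$ and $\dist(v,\cK)\leq\delta$.
\end{itemize}
\end{thm}

The proof uses \v Cech cohomology $\check H^*$ with coefficients in $\Z/2\Z$. Besides homotopy invariance we need two facts about compact metric pairs $(B,A)$.
\begin{itemize}
\item[(T1)] If $(B,A)$ is the intersection of a decreasing sequence of compact pairs $(B_i,A_i)$, then $\check H^*(B,A)=\varinjlim\check H^*(B_i,A_i)$. See \cite[Chapter~X]{ES}.
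\item[(T2)] If a continuous involution $\iota$ acts on $(B,A)$ and $\check H^*(B,A)=0$, then the fixed point sets satisfy $\check H^*(B^\iota,A^\iota)=0$. This is a case of the Smith inequality, see \cite[Chapter~III, \S7]{Bredon}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{glue}]
Assume that (A) fails. It suffices to prove (B) for small $\delta$. Let $U:=\{v\in Z:\dist(v,\cK)\leq\delta\}$.

\smallskip\noindent
\emph{Step 1: The fixed space.} The fixed space of $\iota$ is a product $Z^\iota=Y^1\times\dots\times Y^d$. In (I) the factors are $Y_*$ and the $Y_n$ with $n\in S$. In (II) they are $Y_s$ and these $Y_n$, and in (III) two copies of $Y_s$. On $Z^\iota$ we have $\Phi_\infty(y)=\sum_i\beta_i\Phi(y^i)$ with $\beta_i\in\{1,2\}$. Moreover $\cK=\prod_i\cK^i$, where $\cK^i$ is compact and relatively open in $\cG(Y^i)$. Let $c$ be the value of $\Phi_\infty$ on $\cK$, and write $\nn(y):=(\nn(y^1),\dots,\nn(y^d))$. For small $\delta$, \eqref{nehari} gives
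\begin{equation}\label{isol}
y\in U\cap Z^\iota,\quad \nn(y)=0,\quad\Phi_\infty(y)\leq c\quad\Longrightarrow\quad y\in\cK.
\end{equation}
As (A) fails, we may also assume that all zeros of $\xi_\infty$ in $U$ lie in $Z^\iota$. They satisfy $\nn=0$, so those with $\Phi_\infty\leq c$ lie in $\cK$.

Fix $y\in\cK$ and put $\zeta(\tau):=(\tau_1y^1,\dots,\tau_dy^d)$. Here $\tau$ ranges over a closed cube $I\subset(0,2)^d$ centered at $(1,\dots,1)$, so small that $\zeta(I)\subset U$. We have
$$
\Phi(\tau_iy^i)=\Bigl(\frac{\tau_i^r}r-\frac{\tau_i^2}2\Bigr)\|y^i\|^r,\qquad
\nn(\tau_iy^i)=(\tau_i^r-\tau_i^2)\|y^i\|^r.
$$
Hence $\Phi_\infty\circ\zeta\leq c$, with strict inequality on $\partial I$, and the map $\nn\circ\zeta:(I,\partial I)\to(\R^d,\R^d\setminus\{0\})$ has degree $\pm1$.

\smallskip\noindent
\emph{Step 2: A compact convex set.} Let
$$
D:=\{v\in Z:|v_j|\leq\Lambda e^{-\mu\rho}\text{ for all }j\in J\}.
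$$
The distance to the nearest center is $1$-Lipschitz and $\mu<\mu_1$. So \eqref{basic} gives $|K_Nv|\leq C\Lambda e^{-\mu\rho}$ for $v\in D$. By Lemma~\ref{reg}(i), the elements of $\cK$ are bounded by $Ce^{-\mu\rho}$. Comparing $v\in U$ with a nearest point of $\cK$, we thus get $|K_Nv|\leq C(e^{-\mu\rho}+\delta)$. The constants do not depend on $N$, $\Lambda$ or $\delta$. For $v\in U\cap D$ it follows that
$$
|f(K_Nv)|\leq C^p(e^{-\mu\rho}+\delta)^{p-1}\min\{\Lambda e^{-\mu\rho},\,1+\delta\}.
$$
For small $\delta$ there is $R$ with $C^p(e^{-\mu R}+\delta)^{p-1}\leq1$. Use the first entry of the minimum where $\rho\geq R$ and the second where $\rho<R$. For large $\Lambda$ we obtain $f(K_Nv)\in D$ for all $v\in U\cap D$ and $N_0\leq N\leq\infty$. We also take $\Lambda$ so large that $\cK\cup\zeta(I)\subset D$.

These functions $f(K_Nv)$ form a relatively compact subset of $Z$. Indeed, by Lemma~\ref{K} their components are members of a bounded equicontinuous family, multiplied by indicator functions of intervals. So every sequence has an a.e.\ convergent subsequence, and it is dominated by $\Lambda e^{-\mu\rho}$. Let $\cC$ be the closed convex hull of these functions, their images under $\iota$, and $\cK\cup\zeta(I)$. Then $\cC\subset D$ is compact, convex and $\iota$-invariant, and
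\begin{equation}\label{inward}
v+\xi_N(v)\in\cC\quad\text{for }v\in\cC\cap U,\ N_0\leq N\leq\infty.
\end{equation}

For $v\in D$ both $v_j$ and $Kv_j$ are bounded by $C\Lambda e^{-\mu\rho}$. After translation by $2\pi Nj$, their parts outside $\Omega_j$ therefore tend to $0$ in $L^r$ and $L^q$. Hence $K_Nv\to K_\infty v$ in $L^q$, uniformly on $D$. Consequently $\Phi_N$, $\Phi_N'$ and $\xi_N$ converge uniformly on $\cC$ to $\Phi_\infty$, $\Phi_\infty'$ and $\xi_\infty$. Choose $0<\eta_N\to0$ with $|\Phi_N-\Phi_\infty|\leq\eta_N$ on $\cC$.

\smallskip\noindent
\emph{Step 3: Deformation.} Let $\chi:Z\to[0,1]$ be a Lipschitz function of $\dist(\cdot,\cK)$ which equals $1$ at distances up to $\delta/3$ and $0$ at distances from $2\delta/3$ on. For $N\leq\infty$ and $\lambda\in\R$ put
$$
h_{N,\lambda}:=\Phi_\infty+\chi\,(\Phi_N-\Phi_\infty+\lambda),\qquad
B_{N,\lambda}:=\{v\in\cC\cap U:h_{N,\lambda}(v)\leq c\}.
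$$
These compact sets decrease as $\lambda$ increases. By Step~1 and compactness there is $\sigma>0$ such that, on $\cC\cap U$,
\begin{equation}\label{annulus}
\dist(\cdot,\cK)\geq\tfrac\delta3,\quad\Phi_\infty\leq c+\sigma\quad\Longrightarrow\quad\Phi_\infty'[\xi_\infty]\leq-3\sigma.
\end{equation}
Consider the flow $\dot v=\chi(v)\xi_N(v)$. By \eqref{inward} and convexity, Euler polygons with steps at most $1$ that start in $\cC$ stay in $\cC$. So the forward flow preserves $\cC$, and hence $\cC\cap U$. Along it, $|\dot\chi|\leq C_1\chi$ at almost all times, with $C_1$ independent of $N$. Fix $\varepsilon\in(0,\sigma/3)$ such that $C_1\varepsilon\leq\sigma$ and $\Phi_\infty\circ\zeta\leq c-\varepsilon$ on $\partial I$.

Suppose that $N$ is large and $\xi_N$ has no zero in $U$. By compactness, $\Phi_N'[\xi_N]\leq-\sigma_N$ on $\cC\cap U$ for some $\sigma_N\in(0,\sigma)$. We claim that for $|\lambda|\leq\varepsilon$, at almost all times,
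\begin{equation}\label{decrease}
\dot h_{N,\lambda}\leq-\sigma_N\chi\quad\text{wherever }h_{N,\lambda}\leq c+\varepsilon.
\end{equation}
At distance less than $\delta/3$ from $\cK$ this is clear, because there $h_{N,\lambda}=\Phi_N+\lambda$. Elsewhere \eqref{annulus} applies, since $\Phi_\infty\leq c+2\varepsilon+\eta_N\leq c+\sigma$. It gives
$$
\dot h_{N,\lambda}\leq\chi\bigl(-3\sigma+o(1)+C_1(\varepsilon+\eta_N)\bigr)\leq-\sigma\chi,
$$
where $o(1)\to0$ uniformly as $N\to\infty$. This proves \eqref{decrease}.

By \eqref{decrease}, each $B_{N,\lambda}$ with $|\lambda|\leq\varepsilon$ is forward invariant. Since $\partial_\lambda h_{N,\lambda}=\chi$, the inequality $h_{N,\lambda}\leq c$ persists even if $\lambda$ grows at speed $\sigma_N$ along the flow. So for $-\varepsilon\leq\lambda<\lambda'\leq\varepsilon$ the flow carries $B_{N,\lambda}$ into $B_{N,\lambda'}$ in time $(\lambda'-\lambda)/\sigma_N$. Homotopy invariance yields
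\begin{equation}\label{acyclic}
\check H^*(B_{N,\lambda},B_{N,\lambda'})=0.
\end{equation}

\smallskip\noindent
\emph{Step 4: Smith theory.} Suppose that $\xi_N$ has no zero in $U$ for infinitely many $N$. For all $\lambda$,
$$
B_{\infty,\lambda-\eta_N}\subset B_{N,\lambda-2\eta_N}\subset B_{\infty,\lambda-3\eta_N}.
$$
Pass to a sequence of such $N$ along which $\eta_N$ drops at least by a factor $3$ at each step. Then the pairs $(B_{N,-2\eta_N},B_{N,\varepsilon-2\eta_N})$ decrease to $(B,A):=(B_{\infty,0},B_{\infty,\varepsilon})$. By \eqref{acyclic} and (T1), $\check H^*(B,A)=0$. The pair $(B,A)$ is $\iota$-invariant, so $\check H^*(B^\iota,A^\iota)=0$ by (T2).

On the other hand, $A\cap\cK=\emptyset$, so $\nn\neq0$ on $A^\iota$ by \eqref{isol}. We therefore have maps of pairs
$$
(I,\partial I)\xrightarrow{\ \zeta\ }(B^\iota,A^\iota)\xrightarrow{\ \nn\ }(\R^d,\R^d\setminus\{0\}).
$$
Their composition has degree $\pm1$. Hence $\check H^d(B^\iota,A^\iota)\neq0$, a contradiction.
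\end{proof}

We now translate the two alternatives into breathers. By Lemma~\ref{ground} and the compactness of $\cK$, there are $\delta,\eta,R>0$ such that every $v\in Z$ with $\dist(v,\cK)\leq\delta$ has the following properties:
\begin{itemize}
\item $v_1$ has minimal period $T$;
\item $S(v_1)=S$ in the configurations (I) and (II);
\item $\|1_{\{\rho<R\}}v_j\|^r\geq\eta$ for all $j\in J$.
\end{itemize}

In case (A), the functions $Kv_1$ are mixed $T$-breathers of minimal period $T$ with $S(Kv_1)=S$. The number $\|v_1^s\|$ is invariant under all symmetries and takes arbitrarily small positive values. So infinitely many of these breathers are geometrically distinct.

In case (B), \eqref{paste} shows that $u_N:=K\Pi_Nv$ is a $T$-breather of minimal period $T$. It is not antisymmetric, because $v_0$ is symmetric and nonzero. The integral of $|u_N|^q$ is at least $\eta$ within distance $R$ of each of two centers that are $2\pi N$ apart. A fixed function in $L^q$ cannot have this property for arbitrarily large $N$, wherever the centers lie. So infinitely many $u_N$ are geometrically distinct.

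\begin{proof}[Proof of Theorem~\ref{main}(a)]
If $\cG(Y_s)$ contains infinitely many geometrically distinct elements, the claim follows from Lemmas~\ref{reg} and~\ref{ground}. Otherwise $\cG(Y_s)$ consists of the spatial translates of finitely many orbits of the time shift. Let $\cP$ be one such orbit. Different orbits are disjoint and compact, and translates by $2\pi n$ tend weakly to $0$ as $|n|\to\infty$. Hence $\cP$ is relatively open, and \eqref{pin} holds. Apply Theorem~\ref{glue} to (III). There (A) is impossible, and (B) yields the required symmetric breathers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $m\geq1$, and form $S'$ by adding to $S$ any $m$ integers outside $W$. Apply Theorem~\ref{glue} to (I) with $S'$ in place of $S$. We obtain a mixed $T$-breather $u$ of minimal period $T$. In case (A) it has $S(u)=S'$. In case (B), after a translation,
$$
S(u)=S'\cup(-1-2N-S'),
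$$
where $N$ can be taken arbitrarily large. In both cases we get $S(u)\cap W=S$ and $m\leq\#S(u)<\infty$. Since $m$ is arbitrary, there are infinitely many geometrically distinct such breathers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
For a mixed breather, $S(u)$ is nonempty by definition and finite by Lemma~\ref{reg}(ii). Conversely, let $S$ be finite and nonempty. By Lemma~\ref{pinning} we can apply Theorem~\ref{glue} to (II). Either alternative yields infinitely many geometrically distinct mixed $T$-breathers of minimal period $T$. They satisfy $S(u)=S$, in case (B) after a translation.
\end{proof}

\section{Regularity and structure part of Theorem~\ref{main}}\label{sec:reg}

Theorem~\ref{main}(c) is contained in Lemma~\ref{reg}, since $u=u^s$ on the links.

\begin{proof}[Proof of Lemma~\ref{reg}]
Let $v=f(Kv)\neq0$ and $u=Kv$. Then $u\in L^2\cap L^\infty$, so $v\in L^2$. Lemma~\ref{green} gives $u_k\in\mathcal D(\Delta)$ and
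$$
|k|\,\|u_k\|_{L^2(\Gamma)}+\|u_k'\|_{L^2(\Gamma)}\leq C\|v_k\|_{L^2(\Gamma)}.
$$
Thus $u\in H^1$ and $\partial_tv=f'(u)\partial_tu\in L^2$. The same estimate, multiplied by $|k|$, now gives $\partial_t^2u,\partial_x\partial_tu\in L^2$. Since $u_k''=(\alpha-k^2\omega^2)u_k\mp v_k$, the Fourier series of $u$ converges in $H^2$. Hence $u$ satisfies \eqref{kg} and \eqref{vertex}.

Conversely, a $T$-breather $u$ is bounded by the Sobolev embedding on each edge. So $f(u)\in X\cap L^2$, and taking Fourier coefficients in \eqref{kg} gives $u=Kf(u)$.

\smallskip\noindent
(i) Let $m(x)=\sup_t|u(x,t)|$. By \eqref{basic}, $m$ is bounded and tends to $0$ at infinity, uniformly for $f(u)$ in a compact set. Also $m(x)\leq C\int_\Gamma e^{-\mu_1|x-y|}m(y)^p\,dy$. For the bounded weights $g_n=e^{\mu\min\{\rho,n\}}$ this implies $\|g_nm\|_\infty\leq C\|g_nm^p\|_\infty$, with $C$ independent of $n$. Choose $R$ such that $Cm^{p-1}\leq\frac12$ for $\rho\geq R$. Then $\|g_nm\|_\infty\leq2Ce^{\mu R}\|m\|_\infty^p$, and we let $n\to\infty$.

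\smallskip\noindent
(ii) The operator $K$ commutes with the exchange of the semicircles of $O_n$. Hence $1_{O_n}u^a=K(1_{O_n}f(u)^a)$, and \eqref{basic} gives
$$
\|u^a\|_{L^\infty(O_n\times\T)}\leq C\|u\|_{L^\infty(O_n\times\T)}^{p-1}\|u^a\|_{L^\infty(O_n\times\T)}.
$$
By (i), $u^a=0$ on $O_n$ for large $|n|$.

\smallskip\noindent
(iii) Let $s=u^s$. On a ring, $|f(u_+)+f(u_-)|=|f(u_+)-f(-u_-)|\leq C|s|$. Thus $|s_{xx}-s_{tt}|\leq C|s|$ on every edge. The function $\mathcal E(x)=\int_\T(s_x^2+s_t^2+s^2)\,dt$ is absolutely continuous on each edge, with
$$
|\mathcal E'|=2\Bigl|\int_\T s_x(s_{xx}-s_{tt}+s)\,dt\Bigr|\leq C\mathcal E.
$$
At a vertex the traces of $s$ agree and those of $s_x$ differ by a factor $2$. By Gronwall's inequality, $\mathcal E$ vanishes everywhere if it vanishes somewhere.
\end{proof}

\section*{Appendix}

Here we prove Lemma~\ref{pinning}, in the notation of the proof of Lemma~\ref{limit}. The indices $e,e'$ run over all links and rings, and $w_e$, $\gamma_{ee'}$ denote the values of $w$, $\gamma$ on them. For $v\in Y_s$ with $\|v\|=1$ let $m_e:=\int_{e\times\T}|v|^r$. We show that a maximizer has $m_e>\frac12$ for some $e$.

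\begin{proof}[Proof of Lemma~\ref{pinning}]
\emph{Step 1: A single link.} For $V\in L^1(\R;E)$ let
$$
Q_1(V):=2\iint_{x<y}b(V(x),V(y))\,dx\,dy,\qquad \beta:=\sup_{\|V\|_{L^1}=1}Q_1(V)>0.
$$
It suffices to take the supremum over step functions. For these, $Q_1(V)$ and $\|V\|_{L^1}$ depend only on the ordered list of the integrals of $V$ over its steps. Changing the lengths of the steps, we may thus assume that $V$ is supported in the link $[0,\pi]$ and that $\|V(x)\|_E=1/\pi$ there. Then $\bar Q(V)=Q_1(V)$ and $\|V\|_{L^r}=\pi^{-1/q}$. Hence
\begin{equation}\label{lower}
\beta\pi^{2/q}\leq\bar M.
\end{equation}

\smallskip\noindent
\emph{Step 2: Reduction to a discrete sum.} For $i\leq j$ let $L_{ij}=[2\pi i,2\pi j+\pi]$. Summing two geometric series gives, almost everywhere,
$$
\gamma(x,y)=\sum_{i\leq j}2^{i-j-2}\,1_{L_{ij}}(x)1_{L_{ij}}(y).
$$
Let $V$ be associated with $v$ as in Lemma~\ref{limit}. Then
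\begin{align*}
\bar Q(V)=\sum_{i\leq j}2^{i-j-2}Q_1(1_{L_{ij}}wV)
&\leq\beta\sum_{i\leq j}2^{i-j-2}\Bigl(\int_{L_{ij}}w\|V\|_E\,dx\Bigr)^2\\
&=\beta\sum_{e,e'}\gamma_{ee'}\ell_e\ell_{e'}.
\end{align*}
Here $\ell_e$ is the integral of $w\|V\|_E$ over the coordinate interval of $e$. By H\"older's inequality, $\ell_e\leq(\pi w_e)^{1/q}m_e^{1-1/q}$. With \eqref{lower} we obtain
\begin{equation}\label{discrete}
\bar Q(V)\leq\bar M\,\Sigma,\qquad \Sigma:=\sum_{e,e'}\gamma_{ee'}(w_ew_{e'})^{1/q}(m_em_{e'})^{1-1/q}.
\end{equation}

\smallskip\noindent
\emph{Step 3: The discrete inequality.} Assume $m_e\leq\frac12$ for all $e$. Since $q\geq9$, we have $a:=\frac{q-6}{q-2}\geq\frac37$. H\"older's inequality gives $\Sigma^q\leq\Sigma_1^{q-2}\Sigma_2^2$, where
$$
\Sigma_1:=\sum_{e,e'}\gamma_{ee'}^a\,m_em_{e'},\qquad
\Sigma_2:=\sum_{e,e'}\gamma_{ee'}^3\sqrt{w_ew_{e'}m_em_{e'}}.
$$
For $e\neq e'$ we have $\gamma_{ee'}^a\leq2^{-3/7}<\frac34$. So $\Sigma_1\leq\frac34+\frac14\sum_em_e^2\leq\frac78$.

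Split the matrix $(\gamma_{ee'}^3\sqrt{w_ew_{e'}})$ into blocks according to links and rings. The row and column sums are $\frac97$ in the link-link block, $\frac{2\sqrt2}7$ in the link-ring block and $\frac9{28}$ in the ring-ring block. Let $y^2$ and $z^2$, with $y,z\geq0$, be the sums of the $m_e$ over links and over rings. By Schur's test,
$$
\Sigma_2\leq\tfrac97y^2+\tfrac{4\sqrt2}7yz+\tfrac9{28}z^2\leq\tfrac32(y^2+z^2)=\tfrac32,
$$
where the second inequality holds because $(\frac32-\frac97)(\frac32-\frac9{28})>\frac8{49}$. Therefore $\Sigma^q\leq(\frac78)^7\cdot\frac94<0.9$.

\smallskip\noindent
\emph{Step 4: Conclusion.} If all $m_e\leq\frac12$, then \eqref{compare} and \eqref{discrete} give
$$
\omega Q(v)\leq0.9^{1/q}\bar M+C\omega^{-1/q}.
$$
For large $\omega$ this is less than $\omega M_\omega(Y_s)$. So every element of $\cG(Y_s)$ carries more than half of $\int|v|^r$ on exactly one link or ring $e$. This divides $\cG(Y_s)$ into disjoint relatively open, and hence closed, sets $\cP_e$. By Lemma~\ref{ground}, every sequence in $\cP_e$ has a subsequence which converges after translations. These translations are bounded, since more than half of the mass lies on $e$. Thus $\cP_e$ is compact, and any nonempty $\cP_e$ serves as $\cP$.
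\end{proof}

\end{document}
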